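# The price of an allocation rule: machine-learning covariate adjustment under general covariate-adaptive randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

Clinical trials often combine covariate-adaptive randomization with covariate adjustment. With a fixed number of strata, adjustment by a consistent machine learning method attains the semiparametric variance bound. We determine which other randomization procedures have this property, and how much is lost under those that do not. The results hold for every known covariate-adaptive procedure whose assignment probabilities stay away from zero and one, conditionally on an arbitrary covariate sequence. Suppose that the learner has mean squared error $r^2$. Up to a remainder of order $1/(nr^2)$, the minimax excess variance has the order of the sum of the $nr^2$ largest eigenvalues of the assignment covariance matrix, divided by $n$. An explicit unbiased estimator attains this order. Consequently, the classical bound is attainable at every learning rate if and only if no subspace of dimension $o(n)$ carries a nonvanishing share of the variance of the assignments. We also construct a confidence interval that, for bounded outcomes, is asymptotically valid for every such procedure and every learner. It has the efficient length whenever the classical bound is attainable at the learner's accuracy.

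## 1. Introduction

Most clinical trials use baseline covariates twice. The randomization procedure balances some of them, for example by stratified biased coins (Efron, 1971) or minimization (Pocock and Simon, 1975). The analysis then adjusts for a larger set. Tu, Ma and Liu (2023) developed a framework in which the adjustment may be made by machine learning. With sample splitting and a consistent learner, their estimator is asymptotically normal and attains the variance bound of Hahn (1998). Rafi (2023) and Bannick et al. (2025) obtained related results. This theory assumes identically distributed units, a fixed number of strata, and treated proportions that converge within every stratum.

Many procedures fall outside these assumptions. Minimization is chosen precisely when the joint strata are too numerous to be filled, and newer procedures balance continuous covariates directly (Ma et al., 2024). Such procedures can inflate the variance of imbalances that they do not control (Zhao et al., 2024). Under unequal allocation they can also shift these imbalances away from zero (Liu, Hu and Ma, 2025). Recent work responds by designing procedures that avoid these effects (Fang and Ma, 2026; Zhang, 2026; Tao and Zhang, 2026).

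The analyst of a trial, however, must work with the procedure that was used. Two general estimators are available. Weighting by marginal assignment probabilities is efficient when the covariance matrix of the assignments has bounded eigenvalues, but can be very poor otherwise. The largest eigenvalue is the measure of accidental bias introduced by Efron (1971). Weighting by the probabilities logged at each enrollment always gives a root-$n$ rate (see Li and Zhao, 2026), but is inefficient even under a biased coin. To our knowledge, the best precision attainable under a given procedure has not been determined.

In this paper, we determine it for a learner about which only the accuracy is known. We first construct an estimator from the Cholesky factor of a modified assignment covariance matrix. We then prove a matching lower bound over all estimators. Together these show that the price of a procedure is governed by a partial sum of eigenvalues, and they give a necessary and sufficient condition for efficiency. Next, we provide a Wald interval for consistent learners and a second interval that is valid for arbitrary learners. Neither requires a mixing property or a limit theorem for the procedure. Finally, we verify the efficiency condition for minimization in a population that drifts over time. Proofs are in the Appendix.

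## 2. Framework and notation

Consider $n$ units, numbered in order of enrollment. Unit $i$ has covariates $X_i$, assignment $A_i\in\{0,1\}$, potential outcomes $Y_i(0),Y_i(1)$, and observed outcome $Y_i=Y_i(A_i)$. Let $\mathcal T$ be the $\sigma$-field generated by all covariates and by the data used to train the learner. Section 5.1 explains how to take the training data from the trial itself.

Unless stated otherwise, all probabilities are conditional on $\mathcal T$. The covariates may therefore have any dimension and may follow any time trend. Write
$$Y_i(a)=h_{ia}+\varepsilon_{ia},\qquad E\varepsilon_{ia}=0,\qquad \operatorname{Var}\varepsilon_{ia}=\sigma_{ia}^2 .$$
The target is $\tau_n=n^{-1}\sum_i(h_{i1}-h_{i0})$. The population effect is treated in Corollary 2. The learner supplies $\mathcal T$-measurable predictions $\hat h_{ia}$, with errors $f_{ia}=h_{ia}-\hat h_{ia}$ and mean squared error $r_n^2=n^{-1}\sum_{i,a}f_{ia}^2$.

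**Assumption 1.** The pairs $(\varepsilon_{i0},\varepsilon_{i1})$ are independent across units and independent of $A=(A_1,\dots,A_n)^{\mathrm T}$. Moreover, $\sigma_{ia}\le\bar\sigma$.

**Assumption 2.** The law of $A$ is known. For some $\delta>0$, the probabilities $p_i=P(A_i=1\mid A_1,\dots,A_{i-1})$ lie in $[\delta,1-\delta]$.

Assumption 1 excludes response-adaptive allocation. Assumption 2 holds for any biased-coin procedure with probabilities in $[\delta,1-\delta]$, whatever its imbalance measure, number of factors or allocation ratio. Remark 1 covers permuted blocks.

**Notation.** Let $I_{ia}=1\{A_i=a\}$ and $s_a=2a-1$. Let $e_i=P(A_i=1)$, and put $e_{i1}=e_i$, $e_{i0}=1-e_i$, $p_{i1}=p_i$, $p_{i0}=1-p_i$. The classical variance bound for $\tau_n$ is
$$V_n=\frac1n\sum_{i,a}\frac{\sigma_{ia}^2}{e_{ia}} .$$
Let $\Gamma=\operatorname{Cov}(A)$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. For $n^{-1/2}\le r\le1$, define
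$$\kappa_n(r)=\frac1n\sum_{j=1}^{\lceil nr^2\rceil}\lambda_j .$$
Since $\delta(1-\delta)\le\Gamma_{ii}\le1/4$, we have $\delta(1-\delta)r^2\le\kappa_n(r)\le 1/4$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $(\cdot)_+$ for the positive part of a number or symmetric matrix. The positive constants $C$ and $c_0$ depend only on the bounds in the assumptions in force. Limits are taken along arbitrary sequences of models that satisfy those bounds.

## 3. Weighted adjustment

Let $w_{ia}=w_{ia}(A)$ be weights that vanish when $A_i\ne a$, and define
$$\hat\tau(w)=\frac1n\sum_{i,a}s_a\{\hat h_{ia}+w_{ia}(Y_i-\hat h_{ia})\}.$$
With $v_{ia}=w_{ia}-1$,
$$\sqrt n\{\hat\tau(w)-\tau_n\}=\frac1{\sqrt n}\sum_{i,a}s_af_{ia}v_{ia}+\frac1{\sqrt n}\sum_{i,a}s_aw_{ia}\varepsilon_{ia}. \tag{1}$$
Let $N(w)=n^{-1}\sum_{i,a}\sigma_{ia}^2w_{ia}^2$ and $\Omega(w)=E(vv^{\mathrm T})$, a $2n\times2n$ matrix. The two terms in (1) are orthogonal, so
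$$\sup_{h:\ r_n\le r}nE\{\hat\tau(w)-\tau_n\}^2=EN(w)+r^2\|\Omega(w)\|. \tag{2}$$

The marginal weights $w^\circ_{ia}=I_{ia}/e_{ia}$ give $EN=V_n$, but $\lambda_1\le\|\Omega\|\le2\delta^{-2}\lambda_1$, and $\lambda_1$ can be of order $n$.

The logged weights $I_{ia}/p_{ia}$ give $\|\Omega\|\le1/\delta$, but $EN=n^{-1}\sum_{i,a}\sigma_{ia}^2E(1/p_{ia})$. For example, if $p_i$ equals $1/4$ or $3/4$ with equal probability, the contribution of unit $i$ is inflated by one third.

## 4. Optimal adjustment

### 4.1. Filtered estimator

Our estimator predicts the part of each assignment that lies in the directions of large variance, and removes it using the logged probabilities. Fix $\Lambda\ge1$ and let
$$S=\Lambda I+(\Gamma-\Lambda I)_+ .$$
Thus $S$ is $\Gamma$ with its smaller eigenvalues raised to $\Lambda$. By the Cholesky decomposition, there is a unique strictly lower triangular $K$ such that $(I-K)S(I-K)^{\mathrm T}$ is diagonal. Define
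$$c=K(A-e),\qquad w_{ia}=\frac{I_{ia}}{e_{ia}}\Big(1-\frac{s_ac_i}{p_{ia}}\Big),\qquad \hat\tau_\Lambda=\hat\tau(w). \tag{3}$$
The correction $c_i$ depends only on earlier assignments. If $\Lambda\ge\lambda_1$, then $K=0$ and (3) reduces to the marginal weights.

**Theorem 1.** *Under Assumptions 1 and 2, $\hat\tau_\Lambda$ is unbiased for every learner, and*
$$n\operatorname{Var}(\hat\tau_\Lambda)\le V_n+\frac1{\delta^3}\Big\{\frac{2\bar\sigma^2}{n}\operatorname{tr}(\Gamma-\Lambda I)_++3\Lambda r_n^2\Big\}.$$

### 4.2. The price of an allocation rule

Fix the law of $A$, the predictions and the variances $\sigma_{ia}^2$. The minimax risk at accuracy $r$ is
$$R_n(r)=\inf_{\hat\tau}\ \sup\ nE(\hat\tau-\tau_n)^2 .$$
The infimum is over all estimators, including biased and nonlinear ones. The supremum is over all $h$ with $r_n\le r$ and all noise laws that satisfy Assumption 1 with the given variances. This treats the learner as a black box, in the spirit of Balakrishnan, Kennedy and Wasserman (2023). Our main result is as follows.

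**Theorem 2.** *Suppose that Assumptions 1 and 2 hold and $\sigma_{ia}\ge\underline\sigma>0$. For every $n$ and every $r\in[n^{-1/2},1]$,*
$$c_0\,\kappa_n(r)-\frac{C}{nr^2}\ \le\ R_n(r)-V_n\ \le\ C\,\kappa_n(r).$$
*The upper bound is attained by $\hat\tau_\Lambda$ with $\Lambda=\max(1,\lambda_{\lceil nr^2\rceil})$.*

The term $C/(nr^2)$ allows for the gain from shrinking toward very accurate predictions. It vanishes when $nr^2\to\infty$, and it is negligible relative to $\kappa_n(r)$ when $nr^4\to\infty$.

Marginal weighting pays $r^2\lambda_1$, which charges each of $nr^2$ directions at the largest eigenvalue. The optimal estimator pays for each direction only its own eigenvalue.

**Corollary 1.** *Under the conditions of Theorem 2, let $r\to0$ and $nr^2\to\infty$. Then $R_n(r)-V_n\to0$ if and only if $\kappa_n(r)\to0$. Moreover, the following are equivalent.*

*(i) $R_n(r)-V_n\to0$ for every such sequence $r$.*

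*(ii) $E|\Pi_n(A-e)|^2=o(n)$ for every sequence of nonrandom orthogonal projections $\Pi_n$ of rank $o(n)$.*

*(iii) $\operatorname{tr}(\Gamma-\Lambda_nI)_+=o(n)$ for every $\Lambda_n\to\infty$.*

When all $e_i$ equal a target $\pi$, convergence of the treated proportions within strata is statement (ii) for one subspace, the span of the stratum indicators. For a general procedure, efficiency requires the same law of large numbers in every subspace of dimension $o(n)$, and requires nothing more.

**Remark 1.** The lower bound uses Assumption 2 only through $e_i\in[\delta,1-\delta]$. The same is true of Theorem 1, and of Theorem 4 below, when $\Lambda\ge\lambda_1$ and $w=w^\circ$. Under stratified permuted blocks of bounded size, $\Gamma$ is block diagonal and $\lambda_1$ is bounded. If $e_i\in[\delta,1-\delta]$, Theorem 2 therefore holds for these designs too, with $\kappa_n(r)$ of order $r^2$ for any number of strata.

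### 4.3. The bound when efficiency is lost

When $\kappa_n(r)$ does not vanish, $V_n$ is no longer the right benchmark. Its replacement is the value of the convex program
$$L_n(r)=\inf_w\{EN(w)+r^2\|\Omega(w)\|\}.$$

**Theorem 3.** *Suppose that Assumption 1 holds and all $\sigma_{ia}>0$. For every law of $A$, every $n$ and every $r>0$,*
$$L_n(r/4)\le R_n(r)\le L_n(r).$$

Under Assumption 2, $L_n$ is nondecreasing and bounded by $C$ on $(0,1]$. The two bounds therefore differ by more than $\epsilon$ for at most $C/\epsilon$ of the values $r=1,4^{-1},4^{-2},\dots$.

## 5. Inference with machine learning methods

### 5.1. Sample splitting

Under a general procedure, the assignments in randomly chosen folds are dependent. We therefore split the sample by time and condition on the earlier part.

**Algorithm 1.**

1. Fit any learner to the first $n_0$ enrolled units, and predict both outcomes for the $n$ units that follow.
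2. Compute $e$ and $\Gamma$ for these $n$ units. This amounts to rerunning the allocation rule on their covariates, starting from its state after the training units.
3. Choose $\Lambda$, and compute the weights (3) and the estimator $\hat\tau_\Lambda$.
4. Compute $\hat N=n^{-1}\sum_{i,a}w_{ia}^2(Y_i-\hat h_{ia})^2$.

Taking $n_0=o(n)$ costs nothing to first order.

**Theorem 4.** *Suppose that Assumptions 1 and 2 hold, $\sigma_{ia}\ge\underline\sigma>0$, and $E\varepsilon_{ia}^4$ is uniformly bounded. If $\Lambda\to\infty$, $\Lambda=o(n)$ and $\Lambda r_n^2\to0$, then*
$$\sqrt n(\hat\tau_\Lambda-\tau_n)/\hat N^{1/2}\xrightarrow{d}\mathcal N(0,1).$$
*If also $\operatorname{tr}(\Gamma-\Lambda I)_+=o(n)$, then $\hat N-V_n\xrightarrow{P}0$.*

The first conclusion holds even if $\hat N$ has no limit.

**Remark 2.** Let $r$ be a working value for the accuracy, with $r\to0$ and $nr^2\to\infty$, and take $\Lambda=\kappa_n(r)^{1/2}/r^2$. The bounds on $\kappa_n(r)$ give $\Lambda\to\infty$ and $\Lambda=o(n)$. Also $\Lambda\ge\kappa_n(r)/r^2\ge\lambda_{\lceil nr^2\rceil}$, so $\operatorname{tr}(\Gamma-\Lambda I)_+\le n\kappa_n(r)$.

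Hence all the rate conditions in Theorem 4 hold if $r_n=O(r)$ and $\kappa_n(r)\to0$. By Corollary 1, the latter condition is necessary for any estimator to have maximum risk $V_n+o(1)$.

**Corollary 2.** *Let the units be i.i.d. with $EY(a)^2<\infty$, and let the assignments be independent of the potential outcomes given the covariates. Suppose that the conditions of Theorem 4 hold, with its rate conditions, including the last one, holding in probability. Suppose also that $n^{-1}\sum_i|e_i-\pi|\xrightarrow{P}0$. Put $\tau(X)=E\{Y(1)-Y(0)\mid X\}$ and $\tau=E\tau(X)$. Then, unconditionally, $\sqrt n(\hat\tau_\Lambda-\tau)$ is asymptotically normal with mean zero and variance*
$$E\Big[\frac{\operatorname{Var}\{Y(1)\mid X\}}{\pi}+\frac{\operatorname{Var}\{Y(0)\mid X\}}{1-\pi}\Big]+\operatorname{Var}\tau(X).$$
*This variance is consistently estimated by $\hat N$ plus the sample variance of $\hat h_{i1}-\hat h_{i0}$.*

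This is the bound of Hahn (1998), which Tu, Ma and Liu (2023) attain under stratified randomization.

### 5.2. Arbitrary learners

Inference in a randomized trial should remain valid when the learner is inconsistent. The first term of (1) then matters, and under a general procedure it need not be approximately normal. We show that the law of the estimator can nevertheless be estimated, up to convolution with a normal law.

Suppose that $|Y_j(a)-\hat h_{ja}|\le B$ for a known $B$. Let $m=\min(\Lambda,n/\Lambda)$ and $M=(\log m)^{1/4}$. Let $E^*$ denote expectation over a fresh assignment vector $z$, drawn from the law of $A$ independently of the data. Write $w(z)$ and $v(z)$ for the weights that (3) would give to $z$. Define
$$\tilde u_{ja}=\frac{I_{ja}(Y_j-\hat h_{ja})}{p_{ja}},\qquad \tilde\ell_j(z)=\frac1{\sqrt n}\sum_as_a\tilde u_{ja}v_{ja}(z),\qquad \tilde q(z)=\frac1n\sum_{j,a}w_{ja}(z)^2p_{ja}\tilde u_{ja}^2,$$
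where $I_{ja}$ and $p_{ja}$ are those of the actual trial. Set
$$\hat\varphi(t)=E^*\Big[1\{|w(z)|^2\le nM\}\,e^{-t^2\tilde q(z)/2}\prod_{j=1}^n\{1+\mathrm it\tilde\ell_j(z)\}\Big].$$

Let $d(\varphi,\psi)=\int\min\{1,|\varphi(t)-\psi(t)|\}e^{-|t|}dt$. Call a law with characteristic function $\psi$ *compatible* if
$$d\{\hat\varphi,\ \psi(t)e^{-\beta^2t^2/2}\}<M^{-1/2}\quad\text{for some }\beta\in[0,2B].$$
Let $\hat\xi$ be the supremum, over compatible laws, of the $(1-\alpha)$-quantile of the absolute value. We cap $\hat\xi$ at $\{7B^2\Lambda/(\alpha\delta^3)\}^{1/2}$, and set it to zero if no law is compatible.

Finally, let $\varphi_n$ be the characteristic function of $\sqrt n(\hat\tau_\Lambda-\tau_n)$, and let $\rho_n^2=n^{-1}\sum_j(f_{j1}-f_{j0})^2$.

**Theorem 5.** *Suppose that Assumptions 1 and 2 hold, $|Y_j(a)-\hat h_{ja}|\le B$, $\Lambda\to\infty$ and $\Lambda=o(n)$. Let $z_{\alpha/2}$ be the upper $\alpha/2$ standard normal quantile.*

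*(i) For every procedure and every learner, $E\,d\{\hat\varphi,\varphi_n(t)e^{-\rho_n^2t^2/2}\}\le C/M$ for large $n$, and*
$$\liminf_{n\to\infty}P\big(|\hat\tau_\Lambda-\tau_n|\le\hat\xi/\sqrt n\big)\ge1-\alpha .$$

*(ii) If $\varphi_n(t)-e^{-\nu_nt^2/2}\to0$ for all $t$ and some bounded sequence $\nu_n\ge 0$, then $\hat\xi\le z_{\alpha/2}(\nu_n+\rho_n^2)^{1/2}+o_P(1)$.*

*(iii) If $\Lambda r_n^2\to0$ and $\operatorname{tr}(\Gamma-\Lambda I)_+=o(n)$, then $\hat\xi\le z_{\alpha/2}V_n^{1/2}+o_P(1)$.*

The theorem allows $\sigma_{ia}=0$, so it includes the finite-population model with fixed potential outcomes. There, $\rho_n^2$ is the analogue of the unidentified term in Neyman's variance formula. With the tuning of Remark 2, a wrong guess of the learner's accuracy affects the length of the interval but not its asymptotic coverage.

## 6. Examples

### 6.1. A procedure that defeats both classical estimators

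Let $n$ be even and $\sigma_{ia}=1$. Draw a fair sign $\zeta$. In each consecutive pair, treat the first unit with probability $1/2+\zeta\eta$, where $0\le\eta\le1/4$. Give the second unit the opposite arm with probability $3/4$.

Then $\delta=1/4$, $e_i=1/2$ and $V_n=4$. Conditioning on $\zeta$ shows that $\Gamma$ is the sum of a block diagonal matrix of norm at most $1/2$ and a rank-one matrix of norm $5n\eta^2/8$. Thus $\kappa_n(r)$ is of order $r^2+\eta^2$.

Take $\eta=r=n^{-1/8}$. The maximum risk (2) is at least $5\sqrt n/8$ for marginal weights and at least $14/3$ for logged weights. For the filtered estimator it is $4+O(n^{-1/4})$. If $\eta>0$ is instead held fixed, no estimator attains $V_n$.

### 6.2. Minimization with a drifting population

Let $Z_i$ be the profile of unit $i$ on a fixed set of discrete factors. Let $\phi(Z_i)$ be its vector of level indicators, multiplied by fixed positive weights. Let $D_i$ be the sum of $(2A_j-1)\phi(Z_j)$ over all units up to $i$, including the training units. Minimization gives unit $i$ the arm that yields the smaller $|D_i|$ with probability $p\in(1/2,1)$, and breaks ties by a fair coin.

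**Proposition 1.** *Suppose that the profiles are independent, though not necessarily identically distributed, and that each profile has probability at least $p_0>0$ at every enrollment. With expectations also taken over $\mathcal T$,*
$$E\sum_i|e_i-1/2|\le C,\qquad E\operatorname{tr}(\Gamma^2)\le Cn,$$
*where $C$ depends on the factors, their weights, $p$ and $p_0$. Hence $E\operatorname{tr}(\Gamma-\Lambda I)_+\le Cn/\Lambda$.*

Under minimization, the filtered estimator is therefore efficient for any $\Lambda\to\infty$ with $\Lambda=o(n)$ and $\Lambda r_n^2\to0$, even when the population changes over time.

## 7. Discussion and practical recommendations

The results suggest a check that needs no outcome data. Rerun the allocation algorithm on the enrolled covariates and inspect the eigenvalues of $\Gamma$. If they are all moderate, marginal weights suffice. If some are large but together form a small share of the trace, the weights (3) restore efficiency. If a few carry a substantial share, the loss cannot be avoided without further assumptions.

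The largest eigenvalue of $\Gamma$ governs the worst-case variance of fixed-weight estimators (Efron, 1971; Harshaw et al., 2024). The Frobenius norm appears in a related criterion of Kapelner et al. (2021). Lu et al. (2025) develop cross-fitting under a variance condition that amounts to bounded eigenvalues. Theorem 2 shows that this condition is not necessary once the estimator is optimized as well.

For i.i.d. units, Li and Simchi-Levi (2026) prove a lower bound at the average propensity score and attain it with designs of their own construction. Zhang and van der Laan (2025) attain such a bound under entropy conditions on both the learner and the allocation functions, assuming that the average design converges. Both papers allow response-adaptive allocation, which we do not. Our results need no entropy or convergence condition, allow time trends, and identify when the classical bound cannot be attained.

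Several of our tools are classical. The matrix $K$ is a linear innovations filter (Kailath, 1968). Predictable corrections for adaptively collected data were used by Deshpande et al. (2018). Theorem 3 belongs to the tradition of minimax linear estimation (Donoho, 1994; Armstrong and Kolesár, 2021), except that the bias is here averaged in square over the randomization. The product in $\hat\varphi$ is the one used by McLeish (1974) to prove martingale limit theorems.

The results have the following limitations.

- The lower bound is conditional on the covariates and assumes nothing about $h$ beyond the learner's accuracy. Further structure, such as the exchangeability within strata used by Tu, Ma and Liu (2023), can permit a smaller risk.
- The constants in Theorem 2 are not sharp.
- We treat $e$, $\Gamma$ and $E^*$ as exactly computed, and report no simulations.
- The interval in Theorem 5 involves deconvolution and is mainly of theoretical interest.
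- For minimization with a growing number of factors, Theorems 1–5 apply, but we have not evaluated $\kappa_n(r)$ analytically.

## Appendix A. Useful lemmas

Write $b=A-e$ and $\Gamma_+=(\Gamma-\Lambda I)_+$.

**Lemma 1.** *We have $Ec=0$ and*
$$\operatorname{Cov}(b-c)\preceq(\Lambda+\tfrac14)I,\qquad Ec_i^2\le(\Gamma_+)_{ii}\le\tfrac14,\qquad c_i^2\le\frac n{4\Lambda}.$$

*Proof.* The first claim follows from $Eb=0$. Row $i$ of $K$ contains the coefficients for regressing coordinate $i$ on the earlier coordinates under the covariance matrix $S$. The $i$th diagonal entry of $(I-K)S(I-K)^{\mathrm T}$ is the residual variance
$$d_i=S_{ii}-(KSK^{\mathrm T})_{ii}.$$
Since $S\succeq\Lambda I$ and $I-K$ has unit diagonal, $d_i\ge\Lambda$. Also $S_{ii}=\Lambda+(\Gamma_+)_{ii}$ and $0\preceq\Gamma_+\preceq\Gamma$. Hence
$$d_i\le\Lambda+\tfrac14,\qquad (KSK^{\mathrm T})_{ii}\le(\Gamma_+)_{ii}\le\tfrac14 .$$
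The first two inequalities of the lemma now follow from $\Gamma\preceq S$. Since $S\succeq\Lambda I$, row $i$ of $K$ has squared norm at most $1/(4\Lambda)$. Together with $|b|^2\le n$, this gives the third. ∎

**Lemma 2.** *The weights (3) satisfy the following.*

*(a) $Ev=0$ and $\|\Omega(w)\|\le3\delta^{-3}\Lambda$.*

*(b) $Ew_{ia}^2=1/e_{ia}+E(c_i^2/p_{ia})/e_{ia}^2\le C$.*

*(c) $|w_{ia}|/\sqrt n\le C(\Lambda^{-1/2}+n^{-1/2})$ for every assignment vector.*

*(d) If $\Lambda+\operatorname{tr}\Gamma_+=o(n)$, then $N(w)-V_n\xrightarrow{P}0$.*

*Proof.* (a) Using $I_{ia}=e_{ia}+s_ab_i=p_{ia}+s_a(A_i-p_i)$, we obtain
$$v_{ia}=\frac{s_a(b_i-c_i)}{e_{ia}}-\frac{c_i(A_i-p_i)}{e_{ia}p_{ia}} .$$
The first term has mean zero. The second is a martingale difference, because $c_i$ and $p_i$ depend only on earlier assignments.

Take a unit vector $x\in\mathbb R^{2n}$. By Lemma 1, the inner product of $x$ with the first terms has variance at most $2\delta^{-2}(\Lambda+1/4)$. Its inner product with the second terms has variance at most
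$$\delta^{-2}\sum_i(x_{i0}^2+x_{i1}^2)\,E\big\{c_i^2\,p_{i0}p_{i1}(p_{i0}^{-2}+p_{i1}^{-2})\big\}\le\frac1{4\delta^3}.$$
Here we used $p_{i0}p_{i1}(p_{i0}^{-2}+p_{i1}^{-2})\le1/\delta$. Twice the sum of the two bounds is at most $3\delta^{-3}\Lambda$, since $\delta\le1/2$ and $\Lambda\ge1$.

(b) Conditioning on earlier assignments gives $Ew_{ia}^2=E(p_{ia}-2s_ac_i+c_i^2/p_{ia})/e_{ia}^2$. Now use $Ep_{ia}=e_{ia}$ and Lemma 1.

(c) This follows from the last inequality of Lemma 1.

(d) By Lemma 1, $E|w-w^\circ|^2\le C\operatorname{tr}\Gamma_+=o(n)$, so $N(w)-N(w^\circ)\xrightarrow{P}0$. Further,
$$N(w^\circ)-V_n=\frac1n\sum_{i,a}\frac{s_a\sigma_{ia}^2b_i}{e_{ia}^2}$$
has mean zero and variance at most $C\lambda_1/n$. Finally, $\lambda_1\le\Lambda+\operatorname{tr}\Gamma_+$. ∎

**Lemma 3** (van Trees inequality; see Gill and Levit, 1995). *Let $\theta$ have independent coordinates, each with density proportional to $\cos^2(t/2)$ between the two zeros nearest the origin. This density has Fisher information one and support inside $[-4,4]$. If $Y\mid\theta\sim\mathcal N(G\theta,I)$, then every estimator $T$ of $x^{\mathrm T}\theta$ satisfies*
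$$E(T-x^{\mathrm T}\theta)^2\ge x^{\mathrm T}(I+G^{\mathrm T}G)^{-1}x .$$

*Proof.* Let $s$ be the gradient in $\theta$ of the log joint density of $(\theta,Y)$. Then $E(ss^{\mathrm T})=I+G^{\mathrm T}G$. The prior density vanishes on the boundary of its support, so integration by parts gives $E\{(T-x^{\mathrm T}\theta)s\}=x$. Apply the Cauchy–Schwarz inequality. ∎

## Appendix B. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Unbiasedness follows from (1) and Lemma 2(a). By Lemmas 1 and 2(b),
$$EN(w)-V_n\le\frac{\bar\sigma^2}{n\delta^2}\sum_iE\{c_i^2(p_{i0}^{-1}+p_{i1}^{-1})\}\le\frac{2\bar\sigma^2}{n\delta^3}\operatorname{tr}\Gamma_+ .$$
Substitute this bound and Lemma 2(a) into (2). ∎

*Proof of Theorem 3.* The upper bound follows from (2). For the lower bound, we show that $R_n(4r)\ge L_n(r)$.

We have
$$r^2\|\Omega\|=\max\{n^{-1}\operatorname{tr}(\Sigma\Omega):\ \Sigma\succeq0,\ \operatorname{tr}\Sigma\le nr^2\}.$$
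The weights range over a finite-dimensional vector space. The function $EN(w)+n^{-1}E(v^{\mathrm T}\Sigma v)$ is continuous, convex in $w$ and affine in $\Sigma$, and $\Sigma$ ranges over a compact convex set. By the minimax theorem (Sion, 1958), the infimum and maximum may be exchanged. Thus some feasible $\Sigma$ satisfies
$$L_n(r)=\frac1nE\min_w\Big\{\sum_{i,a}\sigma_{ia}^2w_{ia}^2+v^{\mathrm T}\Sigma v\Big\},$$
where the minimum is taken separately for each value of $A$.

Write $\Sigma=UU^{\mathrm T}$, where $U$ has orthogonal columns, and let $J_A=\operatorname{diag}(I_{ia}/\sigma_{ia}^2)$. Substituting $w=J_A^{1/2}u$ turns the minimum into the ridge regression problem
$$\min_u\big\{|u|^2+|U^{\mathrm T}(J_A^{1/2}u-\mathbf 1)|^2\big\}=\mathbf 1^{\mathrm T}U(I+U^{\mathrm T}J_AU)^{-1}U^{\mathrm T}\mathbf 1 . \tag{4}$$

Now take normal noise, and put $f_{ia}=s_a(U\theta)_{ia}$ with $\theta$ as in Lemma 3, independent of $A$. The columns of $U$ are orthogonal, so $|f|^2\le16\operatorname{tr}\Sigma\le n(4r)^2$ always. Up to a known constant, $\tau_n=n^{-1}\mathbf 1^{\mathrm T}U\theta$.

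Given $A$, the standardized observations follow the model of Lemma 3 with $G^{\mathrm T}G=U^{\mathrm T}J_AU$. Hence the conditional Bayes risk of any estimator is at least $n^{-2}$ times (4). Averaging over $A$ and multiplying by $n$ gives $R_n(4r)\ge L_n(r)$. ∎

## Appendix C. Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Let $k=\lceil nr^2\rceil$ and $\kappa=\kappa_n(r)$, so that $nr^2\le k\le2nr^2$.

For $\Lambda=\max(1,\lambda_k)$, we have $\operatorname{tr}\Gamma_+\le n\kappa$ and $\Lambda r^2\le r^2+k\lambda_k/n\le C\kappa$. Theorem 1 gives the upper bound.

For the lower bound, Theorem 3 reduces the problem to bounding $EN(w)+r^2\omega/16$ from below. Here $w$ is an arbitrary system of weights and $\omega=\|\Omega(w)\|$. Both $w_{ia}$ and $w^\circ_{ia}$ vanish when $I_{ia}=0$, so
$$w^\circ_{ia}(w_{ia}-w^\circ_{ia})=(w_{ia}-w^\circ_{ia})/e_{ia}.$$
Expanding the square and using $Ew^\circ_{ia}=1$ yields
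$$EN(w)=V_n+\frac2n\sum_{i,a}\frac{\sigma_{ia}^2}{e_{ia}}Ev_{ia}+\frac1n\sum_{i,a}\sigma_{ia}^2E(w_{ia}-w^\circ_{ia})^2 . \tag{5}$$
Since $|Ev|^2\le\omega$, the middle term is at least $-C(\omega/n)^{1/2}$.

To bound the last term, let $v^\circ=w^\circ-\mathbf 1$. The coordinates of $v^\circ$ with $a=1$ have covariance matrix $\operatorname{diag}(e)^{-1}\Gamma\operatorname{diag}(e)^{-1}$. Its $j$th eigenvalue is at least $\lambda_j$, because all $e_i\le1$. Hence some nonrandom orthogonal projection $\Pi$ of rank $k$ satisfies $E|\Pi v^\circ|^2\ge n\kappa$. On the other hand, $E|\Pi v|^2\le k\omega$. Therefore
$$E|w-w^\circ|^2\ge E|\Pi(v-v^\circ)|^2\ge\big(\tfrac12n\kappa-k\omega\big)_+ .$$

With $x=r^2\omega$, equation (5) now gives
$$EN(w)+\frac x{16}-V_n\ge\Big\{\frac x{32}-C\Big(\frac x{nr^2}\Big)^{1/2}\Big\}+\Big\{\frac x{32}+\underline\sigma^2\Big(\frac\kappa2-2x\Big)_+\Big\}.$$
For every $x\ge0$, the first brace is at least $-C/(nr^2)$, after enlarging $C$. The second is at least $\min(1/64,\underline\sigma^2)\,\kappa/2$. ∎

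*Proof of Corollary 1.* The first assertion is immediate from Theorem 2.

The maximum of $E|\Pi b|^2=\operatorname{tr}(\Pi\Gamma)$ over orthogonal projections of rank $k$ is $\sum_{j\le k}\lambda_j$, by Ky Fan's principle. This sum increases with $k$. Thus (i) and (ii) both say that $\sum_{j\le k}\lambda_j=o(n)$ for every $k=o(n)$.

At most $n/(4\Lambda_n)$ eigenvalues exceed $\Lambda_n$, so (ii) implies (iii). Conversely,
$$\sum_{j\le k}\lambda_j\le k\Lambda+\operatorname{tr}(\Gamma-\Lambda I)_+ .$$
Taking $\Lambda=(n/k)^{1/2}$ shows that (iii) implies (ii). ∎

## Appendix D. Proofs of Theorem 4 and Corollary 2

*Proof of Theorem 4.* By Lemma 2(a), the first term of (1) has second moment at most $C\Lambda r_n^2\to0$.

The same lemma gives $\sum_iw_{i1}=n+O_P\{(n\Lambda)^{1/2}\}$. By Cauchy–Schwarz, $|w|^2\ge n\{1+o_P(1)\}$. Thus $N(w)$ is bounded away from zero in probability. By Lemma 2(c),
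$$\sum_{i,a}w_{ia}^4/|w|^4\xrightarrow{P}0 . \tag{6}$$

Given $A$, the second term of (1) is a sum of independent centered variables with total variance $N(w)$. By (6) and Lyapunov's theorem, its ratio to $N(w)^{1/2}$ is asymptotically standard normal.

By (6) and the conditional Chebyshev inequality, $n^{-1}\sum_{i,a}w_{ia}^2\varepsilon_{ia}^2/N(w)\xrightarrow{P}1$. By Lemma 2(b), $n^{-1}E\sum_{i,a}w_{ia}^2f_{ia}^2\le Cr_n^2\to0$. The triangle inequality then gives $\hat N/N(w)\xrightarrow{P}1$. This proves the first conclusion. The second follows from Lemma 2(d). ∎

*Proof of Corollary 2.* The conditional variances are bounded and $n^{-1}\sum_i|e_i-\pi|\xrightarrow{P}0$. By the law of large numbers, $V_n$ converges in probability to the first term $V$ of the stated variance.

Apply Theorem 4 along subsequences on which the conditions hold almost surely. This shows that the conditional characteristic function of $\sqrt n(\hat\tau_\Lambda-\tau_n)$ given $\mathcal T$ converges in probability to $e^{-Vt^2/2}$.

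The variable $\sqrt n(\tau_n-\tau)$ is $\mathcal T$-measurable and converges in law to $\mathcal N\{0,\operatorname{Var}\tau(X)\}$. The characteristic function of the sum therefore converges to the product of the two limits. Consistency of the variance estimator follows from $\hat N-V_n\xrightarrow{P}0$ and $r_n\xrightarrow{P}0$. ∎

## Appendix E. Proof of Theorem 5

Let $\mathcal F_j$ be generated by the assignments and outcomes of the first $j$ units. Then
$$|\tilde u_{ja}|\le B/\delta,\qquad E(\tilde u_{ja}\mid\mathcal F_{j-1})=f_{ja},\qquad E(p_{ja}\tilde u_{ja}^2\mid\mathcal F_{j-1})=f_{ja}^2+\sigma_{ja}^2 .$$
Define
$$\ell_j(z)=\frac1{\sqrt n}\sum_as_af_{ja}v_{ja}(z),\qquad q(z)=\frac1n\sum_{j,a}w_{ja}(z)^2(f_{ja}^2+\sigma_{ja}^2),\qquad \mathcal G=\{z:|w(z)|^2\le nM\}.$$
By Lemma 2(b), $P(A\notin\mathcal G)\le C/M$.

Fix $t$ with $t^2\le M$. We write $x\lesssim y$ if $x\le e^{CM^2}y$, and note that $e^{CM^2}=m^{o(1)}$. On $\mathcal G$, the quantities $\sum_j\ell_j^2$, $\sum_j\tilde\ell_j^2$ and $q$ are at most $CM$. Since $|1+\mathrm ix|\le e^{x^2/2}$, every product below has modulus $\lesssim1$ on $\mathcal G$. By Lemma 2(c), each of $|\ell_j|$, $|\tilde\ell_j|$ and $|w_{ja}|/\sqrt n$ is at most $Cm^{-1/2}$.

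*Step 1: replacing $\tilde q$ by $q$.* For fixed $z\in\mathcal G$, orthogonality of martingale differences gives
$$E\{\tilde q(z)-q(z)\}^2\le Cn^{-2}\sum_{j,a}w_{ja}(z)^4\le CM/m .$$
Define
$$F_j(z)=1_{\mathcal G}(z)\,e^{-t^2q(z)/2}\prod_{l\le j}\{1+\mathrm it\tilde\ell_l(z)\}\prod_{l>j}\{1+\mathrm it\ell_l(z)\}.$$
It follows that $E|\hat\varphi(t)-E^*F_n|\lesssim m^{-1/2}$.

*Step 2: concentration.* For fixed $z$, the sequence $F_j(z)$ is a martingale with increments
$$F_j-F_{j-1}=\frac{\mathrm itF_{j-1}}{1+\mathrm it\ell_j}\cdot\frac1{\sqrt n}\sum_as_a(\tilde u_{ja}-f_{ja})v_{ja}(z). \tag{7}$$
Hence $E^*F_j$ is also a martingale, $E^*F_0$ is nonrandom, and
$$E|E^*F_n-E^*F_0|^2\lesssim\frac1n\sum_{j,a}E\Big|E^*\Big(\frac{F_{j-1}v_{ja}}{1+\mathrm it\ell_j}\Big)\Big|^2 . \tag{8}$$

Divide the units into consecutive blocks of length $J=\lceil(n\Lambda)^{1/2}\rceil$, with the last block possibly shorter. Let $j'$ be the index just before the block containing $j$, and put
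$$H_j=\frac{F_{j-1}}{1+\mathrm it\ell_j}-F_{j'} .$$
We have $E^*v_{ja}^2\le C$. Thus (7) and orthogonality give $EE^*|F_{j-1}-F_{j'}|^2\lesssim J/n$. Dividing $F_{j-1}$ by $1+\mathrm it\ell_j$ changes it by at most $|t\ell_jF_{j-1}|$, whose mean square is $\lesssim1/n$. By Cauchy–Schwarz,
$$E|E^*(H_jv_{ja})|^2\le C\,EE^*|H_j|^2\lesssim J/n .$$

For a real function $F$ of $z$,
$$\sum_{j,a}\{E^*(Fv_{ja})\}^2=\sup_{|x|=1}\{E^*(F\,x^{\mathrm T}v)\}^2\le\|\Omega(w)\|\,E^*F^2 .$$
Apply this to the real and imaginary parts of $F_{j'}$, once for each of the at most $2n/J$ blocks. By Lemma 2(a), the right side of (8) is
$$\lesssim J/n+\Lambda/J\lesssim m^{-1/2}.$$

*Step 3: evaluating $E^*F_0$.* For small real $x$, $\log(1+\mathrm ix)=\mathrm ix+x^2/2+O(|x|^3)$. On $\mathcal G$, $\sum_j|t\ell_j|^3\lesssim m^{-1/2}$. Thus, up to an error $\lesssim m^{-1/2}$,
$$F_0=1_{\mathcal G}\exp\Big\{\mathrm it\sum_j\ell_j+\frac{t^2}2\Big(\sum_j\ell_j^2-q\Big)\Big\}.$$

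Let $\Delta_j=f_{j1}-f_{j0}$. Then $\sqrt n\,\ell_j+\Delta_j=\sum_as_af_{ja}w_{ja}$, and at most one term of this sum is nonzero. Squaring and averaging over $j$ gives
$$\sum_j\ell_j^2-q=-N\{w(z)\}-\rho_n^2-\frac2{\sqrt n}\sum_j\ell_j\Delta_j .$$
By Lemma 2(a), the last term has second moment at most $C\Lambda/n\le C/m$. Consequently, up to an error $\lesssim m^{-1/2}$,
$$E^*F_0=e^{-\rho_n^2t^2/2}\,E^*\Big[1_{\mathcal G}\exp\Big\{\mathrm it\sum_j\ell_j-\frac{t^2}2N(w)\Big\}\Big].$$

*Step 4: comparison with $\varphi_n$.* Given $A=z$, the first term of (1) equals $\sum_j\ell_j(z)$. The second is a sum of independent centered variables with total variance $N\{w(z)\}$. For $z\in\mathcal G$, their third absolute moments sum to at most $CMm^{-1/2}$. A Taylor expansion of their characteristic functions gives
$$\varphi_n(t)=E^*\Big[1_{\mathcal G}\exp\Big\{\mathrm it\sum_j\ell_j-\frac{t^2}2N(w)\Big\}\Big]+O(1/M). \tag{9}$$

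Combining the four steps, uniformly over $t^2\le M$,
$$E|\hat\varphi(t)-\varphi_n(t)e^{-\rho_n^2t^2/2}|\le C/M+m^{-1/4+o(1)} .$$
The range $t^2>M$ contributes at most $2e^{-\sqrt M}$ to $d$. This proves the first assertion of (i).

*Coverage.* Since $\rho_n\le2B$, Markov's inequality shows that the true law of $\sqrt n(\hat\tau_\Lambda-\tau_n)$ is compatible, with $\beta=\rho_n$, with probability at least $1-CM^{-1/2}$.

Apply Theorem 1 with $\bar\sigma=B$ and $r_n^2\le2B^2$. The second moment of the true law is at most $7B^2\Lambda/\delta^3$, so its quantile does not exceed the cap. Therefore $\hat\xi$ is at least the true, nonrandom quantile with probability tending to one. This completes (i).

*Length.* On the same event, every compatible law satisfies
$$d\{\psi(t)e^{-\beta^2t^2/2},\ \varphi_n(t)e^{-\rho_n^2t^2/2}\}<2M^{-1/2}\quad\text{for some }\beta\in[0,2B].$$
This is a nonrandom condition. Take any sequence $(\psi_n,\beta_n)$ that satisfies it. Under the hypothesis of (ii), every subsequence has a further subsequence along which $\nu_n+\rho_n^2\to\nu$, $\beta_n\to\beta$, and
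$$\psi_n(t)\to e^{-(\nu-\beta^2)t^2/2}\quad\text{for almost every }t.$$
Since $|\psi_n|\le1$, we have $\nu\ge\beta^2$. The usual truncation inequality for characteristic functions and dominated convergence give tightness. The laws therefore converge to $\mathcal N(0,\nu-\beta^2)$, and their quantiles have limit at most $z_{\alpha/2}\nu^{1/2}$. This proves (ii).

Under the hypotheses of (iii), Lemma 2 gives $\sum_j\ell_j\xrightarrow{P}0$ and $N(w)-V_n\xrightarrow{P}0$. Also $\rho_n^2\le2r_n^2\to0$. By (9), the hypothesis of (ii) holds with $\nu_n=V_n$, which proves (iii). ∎

## Appendix F. Proof of Proposition 1

Let time $0$ be the end of the training stage. We first show that, unconditionally, there is a $\gamma<1$ such that
$$P(D_t\ne0\text{ for all }i\le t<j)\le C\gamma^{\,j-i}\qquad(0\le i<j). \tag{10}$$

Given the earlier profiles and assignments, the expected increment of $|D_t|^2$ is
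$$E|\phi(Z_t)|^2-2(2p-1)E|D_{t-1}^{\mathrm T}\phi(Z_t)|\le C-c_0|D_{t-1}|.$$
The inequality holds because $D_{t-1}$ lies in the span of the vectors $\phi(\cdot)$ and every profile has probability at least $p_0$.

By Jensen's inequality, $|D_t|$ has drift below a negative constant outside a fixed ball. Its increments are bounded. Hence, for some $\theta>0$ and $\gamma_0<1$, the conditional mean of $e^{\theta|D_t|}$ is at most $\gamma_0e^{\theta|D_{t-1}|}$ outside the ball, and is bounded inside it. It follows that $\sup_tEe^{\theta|D_t|}<\infty$ and that the hitting times of the ball have uniformly bounded exponential moments.

The ball contains finitely many reachable states, each a signed sum of vectors $\phi(\cdot)$. Each can be cancelled in a bounded number of steps with probability bounded below. A geometric number of such attempts brings $D_t$ to zero, which proves (10).

Now condition on $\mathcal T$, and put $T_i=2A_i-1$. Once $D_t=0$, the law of the later assignments is unchanged by reversing all their signs. Stopping at the first such time gives, for $1\le i<j$,
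$$|E(T_j\mid\mathcal T)|\le P(D_t\ne0\text{ for }0\le t<j\mid\mathcal T),$$
$$|E(T_iT_j\mid\mathcal T)|\le P(D_t\ne0\text{ for }i\le t<j\mid\mathcal T).$$
The first inequality also holds for $j=1$. By (10),
$$E|e_j-1/2|\le C\gamma^j,\qquad E|\Gamma_{ij}|\le C\gamma^{\,j-i}.$$
Summing these bounds and using $\Gamma_{ij}^2\le|\Gamma_{ij}|$ proves the two displayed claims of the proposition. The last claim follows from $(\lambda-\Lambda)_+\le\lambda^2/(4\Lambda)$. ∎
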